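\documentclass[11pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ab}{ab}

\begin{document}
\title{Generating transitive permutation groups of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a transitive permutation group of degree $n$ can be generated by $n/\sqrt{2\pi\log_2 n}+O(n/\log n)$ elements. The leading constant is best possible, and this settles a conjecture in \cite{TraTrans}. We also find the best constant for abelian quotients of transitive groups and, to five decimal places, for the generation of primitive groups.
\end{abstract}

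\section{Introduction}
For a finite group $G$, let $d(G)$ be the least size of a generating set. This paper concerns the largest value $f(n)$ taken by $d(G)$ on the transitive subgroups $G$ of $S_n$. All groups are finite and all logarithms are to base $2$. We write $n_p$ for the $p$-part of $n$, and set $b:=\sqrt{2/\pi}=0.797884\ldots$. Implied constants are absolute unless a subscript indicates otherwise.

Kov\'acs and Newman \cite{KovNew} proved that $d(G)=O(n/\sqrt{\log n})$ for nilpotent transitive groups. They also constructed $2$-groups with $d(G)\ge (b/2-o(1))n/\sqrt{\log n}$. The upper bound was extended to soluble groups by Bryant, Kov\'acs and Robinson \cite{BKR}, and to all transitive groups by Lucchini, Menegazzo and Morigi \cite{LMM}. Tracey \cite{TraTrans} made it explicit, showing that $f(n)\le(\sqrt3/2)n/\sqrt{\log n}$ outside a finite list of degrees. In the introduction to that paper, he conjectured that \emph{the best constant $\widetilde c$ in a bound $d(G)\le\widetilde c\,n/\sqrt{\log n}$, when finitely many exceptions are allowed, satisfies $b/2\le\widetilde c<b$.} For abelian quotients of transitive groups, Lucchini, Sabatini and Spiga \cite{LSS} obtained $\log|G:G'|\le 2n/\sqrt{\log n}$.

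We prove the conjecture, and identify the constant as $b/2=1/\sqrt{2\pi}$.

\begin{Theorem}\label{Main}
Let $G$ be a transitive permutation group of degree $n\ge2$. Then both $d(G)$ and $\log|G:G'|$ are at most
$$\frac{n}{\sqrt{2\pi\log n}}+O\left(\frac{n}{\log n}\right).$$
In each case the leading constant is best possible. In particular,
$$\limsup_{n\to\infty}\frac{f(n)\sqrt{\log n}}{n}=\frac1{\sqrt{2\pi}}.$$
\end{Theorem}

Along the powers of any one prime, there is an asymptotic formula.

\begin{Theorem}\label{PrimePower}
Let $p$ be prime and $m\ge1$. Then
$$f(p^m)=\sqrt{\frac{6}{\pi(p^2-1)}}\,\frac{p^{m-1}}{\sqrt m}+O_p\left(\frac{p^m}{m}\right).$$
\end{Theorem}

For primitive groups, it is shown in \cite{LMMPrim} that $d(G)=O(\log n/\sqrt{\log\log n})$. Here we do not find the best asymptotic constant exactly, but we place it between $0.797883$ and $0.797885$.

\begin{Theorem}\label{Prim}
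Let $G$ be a primitive permutation group of degree $n\ge3$. Then
$$d(G)\le\frac{b\log n}{\sqrt{\log\log n}}+O\left(\frac{\log n}{\log\log n}\right).$$
The constant $b$ cannot be replaced by any number smaller than $16b/\log 65537$.
\end{Theorem}

We start from the reduction which Tracey \cite{TraMin}, following Lucchini \cite{LucMin}, used for minimally transitive groups. One passes to a quotient which is a \emph{crown-based power}, so that only one type of chief factor matters, and one disposes of a nonabelian socle by counting. In our setting, this leaves the abelianisation of a single normal subgroup. The earlier bounds on $f(n)$ add up separate estimates for the layers of an iterated wreath product, which for $2$-groups gives the constant $b/2+b/4+\cdots=b$. In an abelianisation, however, commutators from the upper layers cancel generators in the lower ones. Lemma \ref{Key} measures this effect, and is the main new step. Section 2 contains the reduction, and Section 3 contains Lemma \ref{Key} and its consequences. Transitive groups are treated in Section 4, and primitive groups in Section 5. Several of the results we quote depend on the classification of finite simple groups.

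\section{Crown-based powers}
Suppose that $L$ has exactly one minimal normal subgroup $A$, and that $A$ has a complement in $L$ if it is abelian. The \emph{crown-based power} $L_k$ consists of the elements of $L^k$ whose coordinates are all congruent modulo $A$. Thus $A^k\unlhd L_k$ and $L_k/A^k\cong L/A$.

\begin{Theorem}[{\bf\cite{DVLuc}, Theorem 1.4}]\label{Crown}
Suppose that $d(G)\ge3$, and that $d(G/M)<d(G)$ whenever $1\ne M\unlhd G$. Then $G\cong L_k$ for some $L$ as above and some $k\ge2$.
\end{Theorem}

The next theorem collects the known estimates for $d(L_k)$ which we require.

\begin{Theorem}\label{CrownBound}
Let $L$ and $A$ be as above, and let $u\ge d(L)$ be an integer. Then $d(L_k)\le u$ in each of the following cases:
\begin{enumerate}[(i)]
\item $A$ is abelian, of dimension $\rho$ over the field $\End_L(A)$, and $k\le\rho(u-2)$;
\item $A\cong T^t$ with $T$ nonabelian simple, and $k\le 53|A|^{u-1}/(90t|\Out(T)|)$.
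\end{enumerate}
\end{Theorem}

For (i), the formula of Gasch\"utz (see \cite{Gas} and \cite{DVLuc}) gives $d(L_k)\le u$ when $k\le\rho(u-1)-h$, where $h$ is the dimension of $H^1(L/A,A)$ over $\End_L(A)$; and $h<\rho$ by \cite{AG84}. Part (ii) combines results from \cite{DVLuc}, \cite{DetLuc} and \cite{LucMor}, which are stated in \cite{TraMin} as Theorem 2.2(ii), Theorem 2.3 and Lemma 4.2.

For a $G$-module $V$, let $d_G(V)$ be the least number of module generators of $V$.

\begin{Lemma}\label{Reduction}
Let $G$ have at most $\kappa$ nonabelian composition factors, where $\kappa\ge1$. Then either $d(G)\le4+\log\kappa$, or $d(G)\le d_G(N/N')+2$ for some $N\unlhd G$.
\end{Lemma}
\begin{proof}
We may assume that $d:=d(G)\ge3$. Choose $M\unlhd G$ maximal subject to $d(G/M)=d$. By Theorem \ref{Crown}, $G/M\cong L_k$ with $k\ge2$. Since $L$ is a proper quotient of $L_k$, we have $d(L)\le d-1$. So neither case of Theorem \ref{CrownBound} holds with $u=d-1$.

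Suppose that $A\cong T^t$ is nonabelian. Then $t|\Out(T)|\le t|T|\le|A|$, so $\kappa\ge k>\frac12|A|^{d-3}\ge2^{d-4}$.

Suppose that $A$ is abelian, so that $k>\rho(d-3)$. Since
$$|A|^{k/\rho}=|\Hom_G(A^k,A)|\le|A|^{d_G(A^k)},$$
we get $d_G(A^k)\ge d-2$. Let $N$ be the preimage of $A^k$ in $G$. Then $A^k$ is a quotient of $N/N'$, and the lemma follows.
\end{proof}

\section{Abelian quotients of subdirect powers}
We first fix some notation. For a group $X$ and a prime $p$, let $c_p(X)$ be the number of composition factors of $X$ of order $p$, and put $\ab(X):=\prod_p p^{c_p(X)}$. Let $a_p(X)$ be the largest value of $\log_p|Z:Z'|_p$ as $Z$ runs over the subnormal subgroups of $X$. A subdirect product $K$ of groups $X_1,\ldots,X_s$ has a normal series whose $i$th factor is isomorphic to a normal subgroup of $X_i$. Hence $\ab(K)\le\prod_i\ab(X_i)$.

Let $G$ act by automorphisms on a group $K$, and let $A_p$ be the Sylow $p$-subgroup of $K/K'$. In order to treat generators and abelian quotients together, we define
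$$e_p(K,G):=\max\left\{d_G(A_p),\ \log_p|A_p:[A_p,G]|\right\},\qquad e(K,G):=\sum_p e_p(K,G)\log p.$$
Then
\begin{equation}\label{eBounds}
\max\left\{d_G(K/K'),\ \log|K:K'[K,G]|\right\}\le e(K,G)\le\log|K:K'|.
\end{equation}
If $M$ is a $G$-invariant normal subgroup of $K$, then the exact sequence $M/M'\to K/K'\to K/K'M\to1$ gives
\begin{equation}\label{Subadd}
e_p(K,G)\le e_p(M,G)+e_p(K/M,G).
\end{equation}
The quantities $e(K,G)$ and $d_G(K/K')$ are subadditive in the same way. Replacing $G$ by a subgroup cannot decrease $e_p$. Also, if $P$ is a $p$-group, then $e_p(K,P)=\log_p|K:K'[K,P]|_p$, by Nakayama's lemma.

We say that $K$ has \emph{type $(X,s)$ for $G$} if there are a transitive $G$-set $\Sigma$ of size $s$ and normal subgroups $D_\sigma$ of $K$, for $\sigma\in\Sigma$, such that
$$K/D_\sigma\cong X,\qquad D_\sigma^g=D_{\sigma g}\ \text{ for all }g\in G,\qquad\bigcap_{\sigma\in\Sigma}D_\sigma=1.$$
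For example, if $G$ is transitive and $K\unlhd G$ fixes each block in a system of $s$ blocks, then $K$ has type $(X,s)$, where $X$ is the group induced by $K$ on one block.

Finally, let $\Lambda:=\{0,\ldots,p-1\}^m$, ordered coordinatewise, and write $\alpha\vee\beta$ for the coordinatewise maximum. Let $W_p(m)$ be the number of elements of $\Lambda$ with coordinate sum $\lfloor m(p-1)/2\rfloor$, and put $w_p(m):=W_p(m)/p^m$. By \cite{BTK}, $\Lambda$ can be partitioned into $W_p(m)$ chains, in each of which consecutive elements differ by $1$ in a single coordinate. So $W_p(m)$ is the size of a largest antichain in $\Lambda$, and it follows that $w_p(m+1)\le w_p(m)$. By Theorem 1.3 of \cite{TraTrans},
\begin{equation}\label{Width}
w_p(m)\le\frac{b}{\sqrt{m(p-1)}}.
\end{equation}

Parts (i) and (ii) of our first lemma are a version, for nonabelian $K$, of the leading term method used for induced modules in \cite{BKR} and \cite{TraTrans}. The improvement comes from part (iii).

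\begin{Lemma}\label{Leading}
Let $P$ be a $p$-group, let $K$ have type $(X,p^m)$ for $P$, and put $J:=K'[K,P]$. Then $X$ has normal subgroups $J_\alpha\le K_\alpha$, for $\alpha\in\Lambda$, such that
\begin{enumerate}[(i)]
\item $|K:J|=\prod_{\alpha\in\Lambda}|K_\alpha:J_\alpha|$;
\item $K_\beta\le J_\alpha$ whenever $\alpha<\beta$;
\item $[K_\alpha,K_\beta]\le J_{\alpha\vee\beta}$ for all $\alpha$ and $\beta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $\sigma\in\Sigma$, write $D:=D_\sigma$, and identify $X$ with $K/D$. Choose subgroups $P_0<P_1<\cdots<P_m=P$, where $P_0$ is the stabiliser of $\sigma$, and each is normal of index $p$ in the next. Choose $z_i\in P_i\setminus P_{i-1}$. Put $D_0:=D$ and, for $1\le i\le m$ and $0\le j\le p$, put
$$D_i:=\bigcap_{g\in P_i}D^g,\qquad E_{i,j}:=\bigcap_{l=1}^{j}D_{i-1}^{z_i^l}.$$
Thus $E_{i,0}=K$ and $E_{i,p}=D_i$, while $D_m=1$. Each $E_{i,j}$ is a $P_{i-1}$-invariant normal subgroup of $K$ containing $D_i$. For $\alpha\in\Lambda$, define
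$$E_\alpha:=\bigcap_{i=1}^mE_{i,\alpha_i},\qquad K_\alpha:=E_\alpha D/D,\qquad J_\alpha:=(J\cap E_\alpha)D/D.$$

Let $M$ be a $P_i$-invariant subgroup of $K$. For $0\le j<p$, conjugation by $z_i$ maps $M\cap E_{i,j}\cap D_{i-1}$ onto $M\cap E_{i,j+1}$, so these two groups have the same order. Hence
$$|M:M\cap D_i|=\prod_{j=0}^{p-1}|M\cap E_{i,j}:M\cap E_{i,j}\cap D_{i-1}|.$$
Each $M\cap E_{i,j}$ is $P_{i-1}$-invariant, so we may apply this formula for $i=m,m-1,\ldots,1$ in turn. For $P$-invariant $M$, we obtain $|M|=\prod_\alpha|(M\cap E_\alpha)D/D|$. Taking $M=K$ and $M=J$ proves (i).

For (ii), it is enough to consider the case in which $\beta$ is obtained from $\alpha$ by adding $1$ to the $i$th coordinate. Let $x\in E_\beta$, and put $y:=x^{z_i^{-1}}$. Since $x\in E_{i,\alpha_i+1}$, we have $y\in D_{i-1}\cap E_{i,\alpha_i}$. For $h>i$, the group $E_{h,\alpha_h}$ is $z_i$-invariant, so it contains $y$. For $h<i$, it contains $D_{i-1}$, and so again contains $y$. Thus $y\in E_\alpha\cap D$. Now $y^{-1}x=[y,z_i]$ lies in $J\cap E_\alpha$, and has the same image as $x$ in $K/D$. This proves (ii).

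Part (iii) holds because $[E_\alpha,E_\beta]\le K'\cap E_\alpha\cap E_\beta\le J\cap E_{\alpha\vee\beta}$.
\end{proof}

\begin{Lemma}\label{Commuting}
Let $J,U_1,\ldots,U_t$ be normal subgroups of $X$, with $J\le U_i$ for all $i$, and $[U_i,U_j]\le J$ for all $i\ne j$. Then $\sum_{i=1}^t c_p(U_i/J)\le ta_p(X)+c_p(X)$.
\end{Lemma}
\begin{proof}
Put $V_i:=JU_1\cdots U_i$ and $Z_i:=U_i\cap V_{i-1}$. Then $Z_i'\le[U_i,V_{i-1}]\le J\le Z_i$, so $c_p(Z_i/J)\le a_p(X)$. Also $U_i/Z_i\cong V_i/V_{i-1}$, so $\sum_ic_p(U_i/Z_i)\le c_p(X)$.
\end{proof}

We come to the main lemma. Its second part says that, up to a small error, the number $c_p(X)$ in the first part can be replaced by $a_p(X)$.

\begin{Lemma}\label{Key}
Let $P$ be a $p$-group, and let $K$ have type $(X,p^m)$ for $P$, with $m\ge1$. Then
\begin{enumerate}[(i)]
\item $e_p(K,P)\le c_p(X)W_p(m)$;
\item $e_p(K,P)\le a_p(X)W_p(m)+6p^2c_p(X)p^m/m$.
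\end{enumerate}
\end{Lemma}
\begin{proof}
Take the groups $K_\alpha$ and $J_\alpha$ from Lemma \ref{Leading}. Each $K_\alpha/J_\alpha$ is abelian, by part (iii) of that lemma. Hence
$$e_p(K,P)=\sum_{\alpha\in\Lambda}c_p(K_\alpha/J_\alpha).$$
A chain $\gamma_1<\cdots<\gamma_u$ in $\Lambda$ gives a series $K_{\gamma_1}\ge J_{\gamma_1}\ge K_{\gamma_2}\ge\cdots\ge J_{\gamma_u}$. So its total contribution to the sum is at most $c_p(K_{\gamma_1}/J_{\gamma_u})\le c_p(X)$. Fix a partition $\mathcal C$ of $\Lambda$ into $W_p(m)$ chains, as described before (\ref{Width}). Summing over $\mathcal C$ proves (i).

The group $S_m$ acts on $\Lambda$ by permuting coordinates, and each image of $\mathcal C$ is again a partition into chains. For $C\in\mathcal C$, with least element $\alpha$ and greatest element $\beta$, put
$$\psi(C):=\frac1{m!}\sum_{g\in S_m}c_p(K_{\alpha g}/J_{\beta g}).$$
Averaging over the images of $\mathcal C$ gives $e_p(K,P)\le\sum_{C\in\mathcal C}\psi(C)$.

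Call $C$ \emph{balanced} if each of $0,\ldots,p-1$ occurs at least $m/(2p)$ times among the coordinates of its greatest element. In a random element of $\Lambda$, the number of occurrences of a given value has mean $m/p$ and variance at most $m/p$. By Chebyshev's inequality, it is less than $m/(2p)$ with probability at most $4p/m$. Distinct chains have distinct greatest elements, so at most $4p^2p^m/m$ chains are unbalanced. For these we use $\psi(C)\le c_p(X)$.

Now let $C$ be balanced, with ends $\alpha\le\beta$, and put
$$t:=\max\left\{1,\left\lfloor\frac{m}{2p|C|}\right\rfloor\right\}\ge\frac{m}{4p|C|}.$$
Let $Y$ be the set of positions at which $\alpha$ and $\beta$ differ, so that $|Y|<|C|$. There are $\tau_1,\ldots,\tau_t\in S_m$, all fixing $\beta$, such that the sets $Y\tau_i$ are pairwise disjoint. Indeed, this is trivial if $t=1$, and otherwise each value occurs at least $t|Y|$ times in $\beta$. It follows that $\alpha\tau_i\vee\alpha\tau_j=\beta$ for $i\ne j$.

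Let $g\in S_m$. By Lemma \ref{Leading}, the groups $K_{\alpha\tau_ig}$ contain $J_{\beta g}$, and commute with one another modulo $J_{\beta g}$. Since $\beta\tau_ig=\beta g$, Lemma \ref{Commuting} gives
$$\sum_{i=1}^tc_p(K_{\alpha\tau_ig}/J_{\beta\tau_ig})\le ta_p(X)+c_p(X).$$
The average over $g$ of each term on the left is $\psi(C)$. Therefore
$$\psi(C)\le a_p(X)+\frac{c_p(X)}t\le a_p(X)+\frac{4p|C|c_p(X)}m.$$
Finally, $\sum_C|C|=p^m$, so summing over all the chains yields
$$e_p(K,P)\le a_p(X)W_p(m)+(4p+4p^2)c_p(X)p^m/m.$$
Since $4p\le2p^2$, this proves (ii).
\end{proof}

To deal with an arbitrary group $G$, we restrict to its Sylow subgroups, as in \cite{LMM} and \cite{TraTrans}.

\begin{Lemma}\label{Sylow}
Let $K$ have type $(X,s)$ for $G$, let $p$ be prime, and write $s_p=p^m$. Then
\begin{enumerate}[(i)]
\item $e_p(K,G)\le c_p(X)s/s_q$ for every prime $q\ne p$;
\item $e_p(K,G)\le c_p(X)sw_p(m)$, if $m\ge1$;
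\item $e_p(K,G)\le a_p(X)sw_p(m)+6p^2c_p(X)s/m$, if $m\ge1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Recall that, for any prime $q$, each orbit on $\Sigma$ of a Sylow $q$-subgroup of $G$ has length divisible by $s_q$.

For (i), choose characteristic subgroups $X=X_0>\cdots>X_l=1$ with characteristically simple factors. Let $D_{\sigma,i}$ be the preimage of $X_i$ under $K\to K/D_\sigma\cong X$, and put $K_i:=\bigcap_\sigma D_{\sigma,i}$. Then $K_i/K_{i+1}$ embeds $G$-equivariantly in
$$B_i:=\prod_{\sigma\in\Sigma}D_{\sigma,i}/D_{\sigma,i+1},$$
and projects onto a normal subgroup of each factor. If $X_i/X_{i+1}$ is nonabelian, then $K_i/K_{i+1}$ is a subdirect product of nonabelian simple groups, and so is perfect. Thus $e_p(K_i/K_{i+1},G)=0$ unless $X_i/X_{i+1}$ is elementary abelian, of order $p^u$ say. In that case, let $Q$ be a Sylow $q$-subgroup of $G$. It has at most $s/s_q$ orbits on $\Sigma$, so $d_Q(B_i)\le us/s_q$. By Maschke's theorem, $K_i/K_{i+1}$ is isomorphic to a quotient of the $Q$-module $B_i$. Hence $e_p(K_i/K_{i+1},G)\le us/s_q$, and (i) follows from (\ref{Subadd}).

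Next, let $P$ be a Sylow $p$-subgroup of $G$, with orbits $\Sigma_1,\ldots,\Sigma_h$, and write $|\Sigma_i|=p^{m_i}$. Put $M_0:=K$, and let $M_i$ be the intersection of the $D_\sigma$ with $\sigma\in\Sigma_1\cup\cdots\cup\Sigma_i$. Then $M_{i-1}/M_i$ has type $(Y_i,p^{m_i})$ for $P$, for some $Y_i\unlhd X$. We have $m_i\ge m$, $a_p(Y_i)\le a_p(X)$ and $c_p(Y_i)\le c_p(X)$. So (ii) and (iii) follow from Lemma \ref{Key} and (\ref{Subadd}).
\end{proof}

\begin{Lemma}\label{AllPrimes}
Let $K$ have type $(X,s)$ for $G$, with $s\ge2$. Let $a$ be a real number such that $\log\ab(X)\le8a$, and $a_p(X)(\log p)^{3/2}\le a\sqrt{p-1}$ for every prime $p$. Then
$$e(K,G)\le\frac{bas}{\sqrt{\log s}}+O\left(\frac{as}{\log s}\right).$$
\end{Lemma}
\begin{proof}
Since $e(K,G)\le\log\ab(K)\le8as$, we may assume that $s$ is large. The least common multiple of $1,\ldots,k$ is at most $4^k$, so every integer $u\ge2$ has a prime divisor $q$ with $u_q\ge\frac12\log u$.

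Choose a prime $p$ with $s_p=p^m\ge\frac12\log s$. By Lemma \ref{Sylow}(i), the primes other than $p$ together contribute at most $8as/s_p\le16as/\log s$ to $e(K,G)$. It remains to bound $e_p(K,G)\log p$.

If $\log(s/s_p)\ge24\sqrt{\log s}$, then $s_q\ge12\sqrt{\log s}$ for some $q\ne p$. Lemma \ref{Sylow}(i) then gives $e_p(K,G)\log p\le\frac23as/\sqrt{\log s}$, which suffices since $\frac23<b$. So assume that $m\log p>\log s-24\sqrt{\log s}$. By (\ref{Width}),
$$w_p(m)\le\sqrt{\frac{\log p}{p-1}}\left(\frac b{\sqrt{\log s}}+O\left(\frac1{\log s}\right)\right).$$
If $p>600$, then $p-1\ge64\log p$. Since $c_p(X)\log p\le8a$, the result follows from Lemma \ref{Sylow}(ii). If $p<600$, then $p^2/m=O(1/\log s)$, and it follows from Lemma \ref{Sylow}(iii) and the hypothesis on $a_p(X)$.
\end{proof}

\section{The proofs of Theorems \ref{Main} and \ref{PrimePower}}
We begin with two known bounds.

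\begin{Lemma}[{\bf\cite{KovPra}}]\label{KP}
If $Z\le S_r$ and $p$ is prime, then $|Z:Z'|_p\le p^{r/p}$.
\end{Lemma}

\begin{Lemma}[{\bf\cite{Pyber}, Theorem 2.10}]\label{Pyb}
A primitive permutation group $R$ of degree $r$ satisfies $\ab(R)\le r^4$, and has at most $\log r$ nonabelian composition factors.
\end{Lemma}

By induction on $r$, Lemma \ref{Pyb} implies that
\begin{equation}\label{abPerm}
\ab(X)\le16^{r-1}\quad\text{for all }X\le S_r.
\end{equation}
Indeed, $r^4\le16^{r-1}$, and an intransitive group is a subdirect product of its constituents. If $X$ is transitive with blocks of size $u$, where $1<u<r$, then the kernel and image of its action on the blocks contribute at most $16^{(u-1)r/u}$ and $16^{r/u-1}$, respectively.

\begin{Lemma}\label{Blocks}
Let $S$ be transitive of degree $k$, and let $1\le y<k$. Then $S$ has a system $\Sigma$ of blocks of size at most $y$, possibly singletons, such that $\log|M:M'|\le4k\log(2y)/y$ for all $M\unlhd S^\Sigma$.
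\end{Lemma}
\begin{proof}
Let $\Delta$ be a block which is maximal subject to $|\Delta|\le y$, and let $\Sigma$ be the set of its translates. Let $\Delta^+$ be minimal among the blocks properly containing $\Delta$, the whole set being allowed. Put $z:=|\Delta^+|$, so that $z>y$ and $z\ge2$.

Let $M_0$ be the kernel of $M$ on the $k/z$ translates of $\Delta^+$. It is a subdirect product of $k/z$ normal subgroups of primitive groups of degree at most $z$. So $\log\ab(M_0)\le4(k/z)\log z$ by Lemma \ref{Pyb}, while $\log\ab(M/M_0)\le4k/z$ by (\ref{abPerm}). Hence $\log|M:M'|\le4k\log(2z)/z$. The function $\log(2x)/x$ is at least $1$ on $[1,2]$, equals $1$ at $x=2$, and decreases thereafter. We may therefore replace $z$ by $y$.
\end{proof}

\begin{Lemma}\label{Normal}
Let $G$ be transitive of degree $n\ge2$, and let $N\unlhd G$. Then
$$e(N,G)\le\frac{bn}{2\sqrt{\log n}}+O\left(\frac n{\log n}\right).$$
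\end{Lemma}
\begin{proof}
We may assume that $n$ is large. Apply Lemma \ref{Blocks} with $y=(\log n)^2$, to get a system of $s$ blocks of size $r\le(\log n)^2$. Let $K$ be the kernel of $N$ on this system. By (\ref{eBounds}),
\begin{equation}\label{Top}
e(N/K,G)=O(n/\log n).
\end{equation}
Now $K$ has type $(X,s)$ for $G$, with $X\le S_r$. We have $\log\ab(X)\le4r$ by (\ref{abPerm}), and $a_p(X)\le r/p$ by Lemma \ref{KP}. Also $2(\log p)^{3/2}\le p\sqrt{p-1}$ for all primes $p$: this is checked directly for $p\le3$, and follows from $\log p\le p/2$ for $p\ge5$. Hence Lemma \ref{AllPrimes} applies with $a=r/2$, and gives
$$e(K,G)\le\frac{bn}{2\sqrt{\log s}}+O\left(\frac n{\log s}\right).$$
Since $\log s\ge\log n-2\log\log n$, the lemma follows from (\ref{Subadd}).
\end{proof}

The lower bounds come from the construction of Kov\'acs and Newman \cite{KovNew}, which we recall.

\begin{Lemma}\label{Example}
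For $p$ prime and $m\ge1$, there is a transitive $p$-group of degree $p^{m+1}$ with an elementary abelian quotient of rank $W_p(m)$.
\end{Lemma}
\begin{proof}
Let $T=\langle g_1,\ldots,g_m\rangle$ be elementary abelian of order $p^m$, and put $y_i:=1-g_i\in\mathbb F_p[T]$. Then $\mathbb F_p[T]=\mathbb F_p[y_1,\ldots,y_m]/(y_1^p,\ldots,y_m^p)$. Let $I$ be the ideal generated by the $y_i$, and let $j:=\lfloor m(p-1)/2\rfloor$. The quotient $I^j/I^{j+1}$ has dimension $W_p(m)$, and $T$ acts trivially on it. Identify $\mathbb F_p[T]$ with the base group of $C_p\wr T$. The nonzero ideal $I^j$ projects onto every coordinate, so $I^j\rtimes T$ is transitive of degree $p^{m+1}$. It maps onto $I^j/I^{j+1}$.
\end{proof}

Note that $w_p(m)$ is the largest point probability of a sum of $m$ independent uniform random variables on $\{0,\ldots,p-1\}$. Each has variance $(p^2-1)/12$, so the local limit theorem \cite[Chapter VII]{Petrov} gives
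\begin{equation}\label{LLT}
w_p(m)=\sqrt{\frac6{\pi(p^2-1)m}}+O_p\left(\frac1m\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
The bound on $\log|G:G'|$ follows from (\ref{eBounds}) and Lemma \ref{Normal}, with $N=G$. Next, $G$ has at most $\log n!\le n^2$ composition factors. So by Lemma \ref{Reduction} and (\ref{eBounds}), either $d(G)\le4+2\log n$, or $d(G)\le e(N,G)+2$ for some $N\unlhd G$. The bound on $d(G)$ now follows from Lemma \ref{Normal}.

For $n=2^m$ with $m\ge2$, Lemma \ref{Example} provides a transitive group for which $d(G)$ and $\log|G:G'|$ are both at least $W_2(m-1)$. By (\ref{LLT}), this number is $n/\sqrt{2\pi\log n}+O(n/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PrimePower}]
We may assume that $m$ is large in terms of $p$. The lower bound follows from Lemma \ref{Example} and (\ref{LLT}). For the upper bound, let $G$ be transitive of degree $n=p^m$. By Lemma \ref{Reduction}, it suffices to bound $d_G(N/N')$ for $N\unlhd G$. Take $K$, $X$, $r$ and $s$ as in the proof of Lemma \ref{Normal}. Then $s=p^{m'}$ with $m'=m-O_p(\log m)$, and (\ref{Top}) gives
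$$d_G(N/N')\le\max_q e_q(K,G)+O(n/m),$$
where $q$ runs over the primes. For $q\ne p$, Lemma \ref{Sylow}(i) gives $e_q(K,G)\le c_q(X)\le4r=O_p(m^2)$. By Lemmas \ref{Sylow}(iii) and \ref{KP}, $e_p(K,G)\le(n/p)w_p(m')+O_p(n/m)$. Now apply (\ref{LLT}).
\end{proof}

\section{The proof of Theorem \ref{Prim}}
We require three further known results. The third can be read from the orders, outer automorphism groups and minimal degrees of the simple groups; see \cite[Chapter 5]{KL}.

\begin{Lemma}[{\bf\cite{AG89}}]\label{AG}
If $U$ is a finite vector space and $Z\le GL(U)$ is completely reducible, then $|Z:Z'|\le|U|$.
\end{Lemma}

\begin{Lemma}[{\bf\cite{HRD}}]\label{HRD}
If $Z$ is a subnormal subgroup of a primitive irreducible subgroup of $GL_u(q)$, then $d(Z)=O(\log(2u))$.
\end{Lemma}

\begin{Lemma}\label{OutT}
Let $T$ be a nonabelian simple group. Then every subgroup of $\Out(T)$ can be generated by $O(1)$ elements. Moreover, $\sqrt2|\Out(T)|$ is at most $|T|^{1/2}$, and at most the index of any proper subgroup of $T$.
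\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Prim}]
Write $\lambda:=\log n$, which we may assume to be large, and put $H:=G/\Soc(G)$. A normal subgroup of $G$ contained in $\Soc(G)$ is either perfect or an irreducible $G$-module. So by Lemmas \ref{Reduction} and \ref{Pyb}, it is enough to show that
\begin{equation}\label{Goal}
d_H(N/N')\le\frac{b\lambda}{\sqrt{\log\lambda}}+O\left(\frac\lambda{\log\lambda}\right)\quad\text{for all }N\unlhd H.
\end{equation}

Suppose first that $\Soc(G)$ is nonabelian, and let $T^k$ be a minimal normal subgroup of $G$, with $T$ simple. The product of $T^k$ with its centraliser is $\Soc(G)$. Hence $H$ embeds in $\Out(T)\wr S_k$, and is transitive on the $k$ factors. By the O'Nan--Scott theorem, either $n\ge|T|^{k/2}$, or $n$ is the $k$th power of the index of a proper subgroup of $T$. Lemma \ref{OutT} therefore gives
\begin{equation}\label{Degree}
k\left(\log|\Out(T)|+\tfrac12\right)\le\lambda.
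\end{equation}
Let $K$ be the kernel of $N$ on the $k$ factors. It has type $(X,k)$ for $H$, with $X\le\Out(T)$. If $k\le\lambda/\log\lambda$, then Lemma \ref{OutT} and (\ref{abPerm}) give $d_H(N/N')=O(k)$, and (\ref{Goal}) holds. Otherwise, apply Lemma \ref{AllPrimes} to $K$, with $a=\log|\Out(T)|$, and apply Lemma \ref{Normal} to $N/K$. We obtain
$$e(N,H)\le\left(\log|\Out(T)|+\tfrac12\right)\left(\frac{bk}{\sqrt{\log k}}+O\left(\frac k{\log k}\right)\right).$$
Since $\log k>\log\lambda-\log\log\lambda$, this and (\ref{Degree}) imply (\ref{Goal}).

Suppose next that $V:=\Soc(G)$ is abelian, so that $|V|=n$ and $H\le GL(V)$ is irreducible. Write $V=V_1\oplus\cdots\oplus V_k$, where $H$ permutes the summands transitively, and the stabiliser of $V_1$ induces a primitive irreducible group $R$ on $V_1$. Put $v:=\log|V_1|=\lambda/k$.

Assume that $v\ge(\log\lambda)^2$. The kernel of $N$ on the set of summands has a normal series with $k$ factors, each isomorphic to a subnormal subgroup of $R$. By Lemma \ref{HRD} and (\ref{abPerm}),
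$$d_H(N/N')=O(k\log(2v))=O(\lambda\log(2v)/v)=O(\lambda/\log\lambda).$$

Assume instead that $v<(\log\lambda)^2$. Apply Lemma \ref{Blocks} to the action of $H$ on the summands, with $y=(\log\lambda)^2/v$. This gives a system of $s\ge\lambda/(\log\lambda)^2$ blocks. If $K$ is the kernel of $N$ on this system, then
$$e(N/K,H)\le4\lambda\log(2y)/(\log\lambda)^2=O(\lambda/\log\lambda).$$
Let $U$ be the sum of the $V_i$ in one block. The stabiliser of $U$ induces an irreducible group $R^*$ on $U$, and $K$ has type $(X,s)$ for $H$, with $X\unlhd R^*$. By Clifford's theorem and Lemma \ref{AG}, $a_p(X)\log p\le\log|U|$ for all $p$. By Lemma \ref{Pyb}, applied to $U\rtimes R^*$, we have $\ab(X)\le|U|^4$. So Lemma \ref{AllPrimes} applies to $K$ with $a=\log|U|$. Since $as=\lambda$ and $\log s\ge\log\lambda-2\log\log\lambda$, we again obtain (\ref{Goal}).

It remains to prove the last assertion of the theorem. Let $q$ be the prime $65537=2^{16}+1$, and identify $\mathbb F_q^\times$ with the additive group of the ring $A:=\mathbb Z/2^{16}\mathbb Z$. Let $T=\langle g_1,\ldots,g_m\rangle$ be elementary abelian of order $2^m$, with $m$ large, and put $y_i:=1-g_i\in A[T]$. The products $y_S:=\prod_{i\in S}y_i$, for $S\subseteq\{1,\ldots,m\}$, form an $A$-basis of $A[T]$. Let $I$ be the ideal generated by $2,y_1,\ldots,y_m$. Since $y_i^2=2y_i$, the ideal $I^j$ is spanned by the elements $2^uy_S$ with $u+|S|\ge j$. Take $j:=\lfloor m/2\rfloor$. Then $I^j/I^{j+1}$ is centralised by $T$, and is elementary abelian of rank
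$$\sum_{u=0}^{15}\binom m{j-u}=(16b+o(1))\frac{2^m}{\sqrt m}.$$

Regard $H:=I^j\rtimes T$ as a subgroup of the monomial group $\mathbb F_q^\times\wr T\le GL_{2^m}(q)$. Let $1\ne g\in T$, and choose $i$ such that $g_i$ occurs in $g$. The element $\prod_{l\ne i}y_l$ of $I^j$ has coefficient $1$ at the identity and coefficient $0$ at $g$. Since $I^j$ is $T$-invariant, it follows that $I^j$ acts on the $2^m$ coordinate lines by distinct characters. As $T$ permutes these lines transitively, $H$ is irreducible. Thus $G:=\mathbb F_q^{2^m}\rtimes H$ is primitive of degree $n$, where $\log n=2^m\log q$, and $G$ maps onto $I^j/I^{j+1}$. Hence
$$d(G)\ge\left(\frac{16b}{\log65537}+o(1)\right)\frac{\log n}{\sqrt{\log\log n}}$$
as $m\to\infty$, which is what we needed.
\end{proof}

\end{document}
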